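\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pid}{\langle P\rangle}
\newcommand{\Qid}{\langle Q\rangle}

\begin{document}

\title[The second lower central series quotient]{On the Second Lower Central Series Quotient of a Graded Algebra with One Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the quotient of the free algebra on two or three generators by one homogeneous relation. Balagovi\'c and Balasubramanian proved that, for a generic relation, $B_2(A)=[A,A]/[A,[A,A]]$ is isomorphic to the space of K\"ahler differentials of the abelianization of $A$ modulo exact ones. We give a short, self-contained proof by writing down the isomorphism and its inverse. The proof applies to every relation whose abelianization is nonzero.
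\end{abstract}

\maketitle

\section{Introduction}

The lower central series of an associative algebra $A$ is the chain of subspaces
$$L_1(A)=A,\qquad L_{i+1}(A)=[A,L_i(A)].$$
This paper concerns the second of the quotients $B_i(A)=L_i(A)/L_{i+1}(A)$.

Feigin and Shoikhet \cite{FS} identified $B_2(A_n)$, where $A_n$ is the free algebra on $n$ generators over $\C$, with the space of closed forms of positive even degree on $\C^n$. Dobrovolska, Kim and Ma \cite{DKM} found a basis of this space, and Etingof's appendix to their paper treats a class of algebras whose abelianization $A_{ab}$ is smooth.

Balagovi\'c and Balasubramanian \cite{BB} considered $A=A_n/\Pid$ with $P$ homogeneous, where $A_{ab}$ is in general singular. Their main theorem identifies $B_2(A)$, for $n=2,3$ and generic $P$, with the K\"ahler differentials of $A_{ab}$ modulo exact ones. They bound $B_2(A)$ from above by finding bases for $P=x^d+y^d$ and using semicontinuity. They bound it from below by deforming to $A_n/\langle P-1\rangle$ and applying Etingof's appendix and the theory of noncommutative complete intersections \cite{EG}.

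Kendrick and Lonergan \cite{KL} gave another proof for $n=2$, valid for all quasihomogeneous $P$ with square-free abelianization. They obtain the lower bound directly from the Feigin--Shoikhet map, and the upper bound from a case-by-case computation of the ranks of Sylvester-type matrices.

We prove the theorem in the following stronger form. A bar denotes the image of an element in the abelianization.

\begin{theorem}\label{main}
Let $n=2,3$, let $P\in A_n$ be homogeneous with $\bar P\neq0$, and let $A=A_n/\Pid$. Let $\Omega^0=A_{ab}$, and let $\bd:\Omega^0\to\Omega^1$ be the differential to its module of K\"ahler differentials. Then
$$\phi:B_2(A)\to\Omega^1/\bd\Omega^0,\qquad [a,b]\mapsto\bar a\,\bd\bar b,$$
is a well defined isomorphism of graded vector spaces.
\end{theorem}

The hypothesis excludes only a proper linear subspace of the relations of each degree. The proof uses no bases, dimension counts or deformations, and it does not assume the description of $B_2(A_n)$. We check only that the two rules $\bar a\,\bd\bar b\mapsto[a,b]$ and $[a,b]\mapsto\bar a\,\bd\bar b$ are well defined. The first is well defined for every algebra with three generators, whatever its relations, and this replaces the upper bounds of \cite{BB} and \cite{KL}. The second is given by an explicit formula: differentiate a word letter by letter, and weight each term by the position of its letter.

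Both checks use earlier ideas. The first is a condensed form of the collecting of letters in \cite[Sections 1.3, 1.4]{FS} and \cite[Propositions 2.1, 2.2]{DKM}. In the second, our formula agrees up to exact forms with the contraction of the $2$-form part of the Feigin--Shoikhet map with the Euler field. The observation that $\sum a_iPb_i\in L_2(A_n)$ forces $\sum\bar a_i\bar b_i=0$ appears in \cite[Section 2]{KL}, where it serves the same purpose as here.

Section 2 fixes notation and proves three identities. Sections 3 and 4 construct the two maps, which is all that Theorem \ref{main} requires. In \cite[Theorem 6.3]{BB} the isomorphism is also described as the associated graded of the corresponding map for $A_n/\langle P-1\rangle$, and Section 5 contains the lemmas needed to recover that description. Section 6 states the conclusions.

\section{Preliminaries}

Algebras are associative and unital over $\C$. The abelianization of $A$ is $A_{ab}=A/A[A,A]A$. We grade $A_n=\C\langle x_1,\dots,x_n\rangle$ by word length, write $|a|$ for the degree of a homogeneous element $a$, and put $S=(A_n)_{ab}=\C[x_1,\dots,x_n]$. The first three generators are also called $x,y,z$. We abbreviate $L_i(A_n)$ to $L_i$. For any ideal $I$, the space $L_i$ maps onto $L_i(A_n/I)$, and so
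\begin{equation}\label{quot}
B_2(A_n/I)=L_2/(L_3+L_2\cap I).
\end{equation}

\begin{definition}
Let $R$ be a commutative algebra. Its module of K\"ahler differentials $\Omega^1(R)$ is, as a vector space, spanned by symbols $f\,\bd g$, bilinear in $f,g\in R$, subject to
\begin{equation}\label{leibniz}
f\,\bd(gh)=fg\,\bd h+fh\,\bd g.
\end{equation}
We write $W(R)=\Omega^1(R)/\bd R$. If $R$ is graded, so are these spaces, with $\bd$ of degree zero.
\end{definition}

We denote the class of $[a,b]$ in $B_2(A)$ by $\{a,b\}$. A hat marks an omitted factor. The following identities are known; compare \cite[Section 2]{DKM} and \cite[Section 3]{KL}.

\begin{lemma}\label{ids}
For any elements $a,b,c,q_1,\dots,q_m$ of any algebra,
\begin{enumerate}
\item[(i)] $\{ab,c\}=\{ba,c\}$;
\item[(ii)] $\{a,q_1\cdots q_m\}=\sum_{r=1}^m\{a\,q_1\cdots\widehat{q_r}\cdots q_m,\,q_r\}$;
\item[(iii)] $\{acb,c\}=\{abc,c\}$.
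\end{enumerate}
\end{lemma}

\begin{proof}
The two sides of (i) differ by a triple bracket. The sum $\sum_r[q_{r+1}\cdots q_m\,a\,q_1\cdots q_{r-1},q_r]$ telescopes to $[a,q_1\cdots q_m]$, and applying (i) to each term gives (ii). By (i) and (ii),
$$2\{acb,c\}=2\{bac,c\}=\{ba,c^2\}=\{ab,c^2\}=2\{abc,c\},$$
which is (iii).
\end{proof}

\section{Description of the Map $W(A_{ab})\to B_2(A)$}

\begin{proposition}\label{psi}
If $A$ is generated by at most three elements, there is a linear map $\psi:W(A_{ab})\to B_2(A)$ with $\psi(\bar a\,\bd\bar b)=\{a,b\}$.
\end{proposition}

\begin{proof}
Let $x,y,z$ generate $A$; some of them may be zero. Let $w$ be a word containing these letters $i,j,k$ times respectively, and let $v$ be the word obtained from $w$ by deleting every $x$. Then
\begin{align*}
(i+1)\{w,x\}&=(i+1)\{vx^i,x\}=\{v,x^{i+1}\}=-\{x^{i+1},v\}\\
&=-j\{x^{i+1}z^ky^{j-1},y\}-k\{x^{i+1}y^jz^{k-1},z\},
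\end{align*}
where terms with coefficient zero are omitted. The first equality moves every $x$ to the end of the word by Lemma \ref{ids}(iii), and the second is (ii). For the last, expand $\{x^{i+1},v\}$ by (ii). This gives $j$ terms with second entry $y$ and $k$ terms with second entry $z$. In each term, move all copies of that letter to the end by (iii).

Thus $\{w,x\}$ does not change when the letters of $w$ are permuted. The ideal $A[A,A]A$ is spanned by differences of words that are permutations of each other. Hence $\bar a=0$ implies $\{a,x\}=0$, and likewise $\{a,y\}=\{a,z\}=0$. By (ii), it then implies $\{a,b\}=0$ for every $b$. By antisymmetry, $\{a,b\}$ depends only on $\bar a$ and $\bar b$. This bilinear map respects \eqref{leibniz} by (ii), and it kills exact forms because $\{1,b\}=0$.
\end{proof}

\section{Description of the Map $B_2(A)\to W(A_{ab})$}

Define a linear map $D:A_n\to\Omega^1(S)$ by $D(1)=0$ and, for a word with letters $q_1,\dots,q_m$,
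$$D(q_1\cdots q_m)=\sum_{r=1}^m r\cdot q_1\cdots\widehat{q_r}\cdots q_m\,\bd q_r.$$
In a product of words $ab$, the position of each letter of $b$ is shifted by $|a|$. So for homogeneous $a,b$,
\begin{equation}\label{prod}
D(ab)=\bar b\,D(a)+\bar a\,D(b)+|a|\,\bar a\,\bd\bar b,
\end{equation}
and therefore
$$D([a,b])=|a|\,\bar a\,\bd\bar b-|b|\,\bar b\,\bd\bar a\equiv(|a|+|b|)\,\bar a\,\bd\bar b\pmod{\bd S}.$$
Dividing $D$ by $m$ in each degree $m>0$, we obtain a linear map
\begin{equation}\label{tau}
\tau:L_2\to W(S),\qquad\tau([a,b])=\bar a\,\bd\bar b.
\end{equation}
It vanishes on $L_3$, since $\bar b=0$ for $b\in L_2$.

\begin{proposition}\label{phi}
Let $A=A_n/\Pid$, where $P$ is homogeneous and $\bar P\ne0$. There is a linear map $\phi:B_2(A)\to W(A_{ab})$ with $\phi(\{a,b\})=\bar a\,\bd\bar b$.
\end{proposition}

\begin{proof}
The space $L_2\cap\Pid$ is graded. By \eqref{quot} and \eqref{tau}, it is therefore enough to show that $D(u)$ vanishes in $\Omega^1(A_{ab})$ whenever $u=\sum_ia_iPb_i$ lies in $L_2$. We may take the $a_i,b_i$ homogeneous. Since $\bar P$ and $\bd\bar P$ vanish over $A_{ab}$, applying \eqref{prod} twice gives
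$$D(u)=\Big(\sum_i\bar a_i\bar b_i\Big)D(P)\qquad\text{in }\Omega^1(A_{ab}).$$
On the other hand, $u\in L_2$ gives $0=\bar u=\big(\sum_i\bar a_i\bar b_i\big)\bar P$ in the domain $S$. Hence $\sum_i\bar a_i\bar b_i=0$.
\end{proof}

\section{Comparison with the Smooth Case}

This section is not used in the proof of Theorem \ref{main}. Let $n\geq2$, let $P$ be homogeneous of degree $d\ge1$, and put $Q=P-1$ and $p=\bar P$. Here \emph{generic} means outside a countable union of proper Zariski closed subsets of the space of relations of degree $d$. This is the sense provided by the degree-by-degree semicontinuity argument of \cite{BB}; see also Remark \ref{roots}.

The first lemma uses the idea, from \cite[Section 5.4]{EG}, of specializing to a monomial that cannot overlap itself.

\begin{lemma}\label{exact}
For generic $P$, the following sequence is exact in the middle:
$$A_n\otimes A_n\xrightarrow{\ a\otimes b\,\mapsto\,aPb-bPa\ }A_n\xrightarrow{\ c\,\mapsto\,cP\ }A_n/L_2.$$
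\end{lemma}

\begin{proof}
The composite is zero because $(aPb-bPa)P=[aP,bP]$. In each degree the spaces are finite dimensional and the maps depend linearly on $P$, so exactness in that degree is a Zariski open condition. It thus suffices to treat $P=x^{d-1}y$.

Cyclic words form a basis of $A_n/L_2$. So the kernel of the second map is spanned by differences $c-c'$ of distinct words such that $c'P$ is a rotation of $cP$. The final factors $P$ of these two words mark two different occurrences of $P$ on one circle. These cannot overlap, since $y$ occurs in $P$ only as the last letter. Hence $c=aPb$ and $c'=bPa$ for some words $a,b$.
\end{proof}

Let $F_m\subset A_n$ be the span of the words of length at most $m$, with $F_{-1}=0$. Put $K=[A_n,\Qid]$, a subspace of $L_2\cap\Qid$.

\begin{lemma}\label{lift}
For generic $P$ and all $m\ge-1$, we have $L_2\cap(\Qid+F_m)\subset K+F_m$.
\end{lemma}

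\begin{proof}
Let $u$ belong to the left side. As $aQb\equiv baQ$ modulo $K$, we have $u\in cQ+K+F_m$ for some $c$. Choose $c$ of least degree, with $\deg0=-\infty$, and suppose $c\neq0$. Then $\deg cQ>m$ and $cQ\in L_2+F_m$, so the leading homogeneous part $c_0$ of $c$ satisfies $c_0P\in L_2$. By Lemma \ref{exact}, $c_0=\sum(a_iPb_i-b_iPa_i)$ with $|a_i|+|b_i|+d=|c_0|$. Subtracting $\sum(a_iQb_i-b_iQa_i)$ from $c$ lowers its degree and changes $cQ$ by $\sum[a_iQ,b_iQ]\in K$. This contradicts the choice of $c$.
\end{proof}

For any $g\in S$, the identity $f\,\bd g=\bd(fg)-g\,\bd f$ shows that
\begin{equation}\label{hyp}
W(S/(g))=\Omega^1(S)/\big(\bd S+g\,\Omega^1(S)\big).
\end{equation}
We give this quotient the filtration by degree. The next statement is \cite[Lemma 5.4]{BB}, which we prove directly.

\begin{lemma}\label{forms}
If $p$ is square-free, the natural map $W(S/(p))\to\gr W(S/(p-1))$ is an isomorphism.
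\end{lemma}

\begin{proof}
We must show that the leading parts of the forms $\omega=\bd f+(p-1)\eta$ span exactly $\bd S+p\,\Omega^1(S)$. Their span clearly contains this space. Conversely, given such an $\omega\neq0$, choose $f,\eta$ with $m=\max(\deg f,\,d+\deg\eta)$ least. Let $f_0,\eta_0$ be their parts of degrees $m$ and $m-d$. If $\bd f_0+p\eta_0\ne0$, it is the leading part of $\omega$ and we are done.

Suppose $\bd f_0+p\eta_0=0$. Euler's identity gives $f_0=pg$ for some $g$, and then $p$ divides $g\,\bd p$. As $p$ is square-free, none of its prime factors divides $\bd p$, so $p$ divides $g$. Thus $f_0=p^2h$ and $\eta_0=-2h\,\bd p-p\,\bd h$ for some $h$. Replacing $f$ by $f-(p-1)^2h$ and $\eta$ by $\eta+2h\,\bd p+(p-1)\bd h$ preserves $\omega$ and lowers $m$, a contradiction.
\end{proof}

\section{Main Result}

\begin{proof}[Proof of Theorem \ref{main}]
The maps $\psi$ and $\phi$ of Propositions \ref{psi} and \ref{phi} preserve degrees. They are inverse to each other on the spanning elements $\bar a\,\bd\bar b$ and $\{a,b\}$, and hence everywhere.
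\end{proof}

We now recover the additional statement in \cite[Theorem 6.3]{BB}. Let $A'=A_n/\langle P-1\rangle$, filtered by the images of the $F_m$, and filter $B_2(A')$ as a subquotient of $A'$.

\begin{theorem}\label{filtered}
For $n=2,3$ and generic $P$, the rule $\{a,b\}\mapsto\bar a\,\bd\bar b$ defines an isomorphism of filtered spaces $\phi':B_2(A')\to W(A'_{ab})$. The natural maps
$$\alpha:B_2(A)\to\gr B_2(A'),\qquad\beta:W(A_{ab})\to\gr W(A'_{ab})$$
are isomorphisms, and they identify $\gr\phi'$ with $\phi$.
\end{theorem}

\begin{proof}
Lemma \ref{lift} with $m=-1$ gives $L_2\cap\Qid=K$. By \eqref{tau}, $\tau(K)$ vanishes in $W(A'_{ab})$. So $\phi'$ is well defined, and Proposition \ref{psi} provides its inverse. For general $m$, Lemma \ref{lift} shows that the $m$-th filtered piece of $B_2(A')$ is the image of $L_2\cap F_m$. It is therefore spanned by the brackets $\{a,b\}$ of words with $|a|+|b|\le m$, and $\phi'$ maps it onto the $m$-th filtered piece of $W(A'_{ab})$.

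A generic $P$ has square-free abelianization, so $\beta$ is an isomorphism by Lemma \ref{forms}. For words $a,b$, the isomorphism $(\gr\phi')^{-1}\beta\phi$ sends $\{a,b\}$ to the class of $\{a,b\}$ in degree $|a|+|b|$. It is thus the natural map $\alpha$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} also covers the quasihomogeneous relations considered in \cite{KL}. If the generators have positive integer weights, replace the coefficient $r$ in the definition of $D$ by the weight of $q_1\cdots q_r$. Then \eqref{prod} still holds, and nothing else changes.
\end{remark}

\begin{remark}
The introduction of \cite{BB} lists $P=x^2y$ as an exception, but Theorem \ref{main} applies to it. For this relation both sides are larger than in the generic case. For example, if $n=2$, then $\bd$ sends $\bd S+x^2y\,\Omega^1(S)$ to $2$-forms divisible by $x$. By \eqref{hyp}, the class of $xy^j\,\bd y$ in $W(A_{ab})$ is then nonzero for every $j\geq0$.
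\end{remark}

\begin{remark}\label{roots}
Unlike Theorem \ref{main}, Theorem \ref{filtered} need not hold on any nonempty Zariski open set. Take $n=2$ and $P=xy-qyx$, with $q$ a root of unity of order $N>1$. Then $A'_{ab}=\C[y,y^{-1}]$, and $W(A'_{ab})$ is the line spanned by $x^N\bd(y^N)=N(1-q)^{-N}\bd y/y$. But $x^N$ is central in $A'$, so the surjection $\psi$ is zero and $B_2(A')=0$. The $GL_2$-orbits of these relations together form a Zariski dense set of quadratic relations. The case $q=-1$ is $x^2+y^2$ in other coordinates, so the assertion about $P-1$ in \cite[Theorem 6.2]{BB} fails for $n=d=2$. The graded isomorphism stated there holds by Theorem \ref{main}.
\end{remark}

\begin{thebibliography}{DKM}

\bibitem[BB]{BB} M. Balagovi\'c and A. Balasubramanian, \emph{On the lower central series quotients of a graded associative algebra}, J. Algebra \textbf{328} (2011), 287--300; arXiv:1004.3735. Statement numbers refer to the arXiv version.

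\bibitem[DKM]{DKM} G. Dobrovolska, J. Kim and X. Ma, \emph{On the lower central series of an associative algebra}, with an appendix by P. Etingof, J. Algebra \textbf{320} (2008), 213--237; arXiv:0709.1905.

\bibitem[EG]{EG} P. Etingof and V. Ginzburg, \emph{Noncommutative complete intersections and matrix integrals}, Pure Appl. Math. Q. \textbf{3} (2007), 107--151; arXiv:math/0603272.

\bibitem[FS]{FS} B. Feigin and B. Shoikhet, \emph{On $[A,A]/[A,[A,A]]$ and on a $W_n$-action on the consecutive commutators of free associative algebras}, Math. Res. Lett. \textbf{14} (2007), 781--795; arXiv:math/0610410.

\bibitem[KL]{KL} L. Kendrick and G. Lonergan, \emph{The lower central series of the quotient of a free algebra}, arXiv:1503.01447 (2015).

\end{thebibliography}

\end{document}
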